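\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\dd}{\,dx}
\newcommand{\ins}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\allowdisplaybreaks
\title{The Sharp Exponent and Extremals for Moser--Trudinger Inequalities in Anisotropic Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

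\begin{document}
\maketitle

\begin{abstract}
Let $p_1,\dots,p_n>1$ satisfy $\sum 1/p_i=1$. We prove that the sharp Moser--Trudinger exponent for the constraint $\sum_i\frac n{p_i}\int_{\R^n}|\partial_iu|^{p_i}\dd\le1$ is
\[
 \alpha=\Bigl(\frac{2^n}{(n-1)!}\prod_{i=1}^n(p_i-1)\,\Gamma\bigl(1-\tfrac1{p_i}\bigr)\Bigr)^{1/(n-1)},
\]
and that the inequality holds at this exponent. In the plane, Moser's $4\pi$ becomes $4\pi/\sin(\pi/p_1)$. We find the exact admissible growth for supports of finite measure, on the whole space and on bounded domains. On a bounded domain, unequal exponents allow an extra power of $|u|$ and make the critical functional compact. The best constants for supports of unit measure and for the full norm on $\R^n$ are both attained, although concentration is possible in these problems. The proofs rest on an explicit fundamental solution of the anisotropic $(p_1,\dots,p_n)$-Laplacian.
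\end{abstract}

\section{Introduction and main results}

We determine the sharp exponential integrability of functions with finite anisotropic energy
\begin{equation}
 \E(u)=\sum_{i=1}^n\frac n{p_i}\int_{\R^n}|\partial_iu|^{p_i}\dd,
 \qquad 1<p_1\le\dots\le p_n<\infty,\qquad \sum_{i=1}^n\frac1{p_i}=1,
 \label{eq:energy}
\end{equation}
and prove the existence of extremals. The last condition says that the harmonic mean of the exponents equals the dimension $n\ge2$. This is the borderline case of the anisotropic Sobolev embedding. For $p_1=p_2=n=2$, the energy is the Dirichlet integral. We write $r'=r/(r-1)$. Let $\W$ be the class of $u\in W^{1,1}_{\mathrm{loc}}(\R^n)$ with $\E(u)<\infty$ and $|\{|u|>t\}|<\infty$ for all $t>0$. For bounded open $\Omega$, let $W^{1,\vec p}_0(\Omega)\subset\W$ be the completion of $C_c^\infty(\Omega)$ in the norm $\sum\|\partial_iu\|_{p_i}$.

For the isotropic energy, Moser~\cite{Moser} found the sharp exponent in Trudinger's embedding~\cite{Trudinger}. Extremals were obtained on balls by Carleson--Chang~\cite{CC}, and on general domains by Flucher~\cite{Flucher} and Lin~\cite{Lin}. On the whole space, the inequality under the full norm and its attainment are due to Ruf~\cite{Ruf}, Li--Ruf~\cite{LiRuf} and Ishiwata~\cite{Ishiwata}. The exact growth under a gradient constraint was found by Ibrahim--Masmoudi--Nakanishi~\cite{IMN} and Masmoudi--Sani~\cite{MS}. Recent work in the plane treats attainment thresholds under additive perturbations~\cite{CJLZ,GL} and uniqueness of extremals~\cite{LiSun,CZZ}.

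The sharp anisotropic theory has been developed for energies $\int F(\nabla u)^n\dd$, where $F$ is a norm; see Wang--Xia~\cite{WangXia}, Zhou--Zhou~\cite{ZZ}, Guo--Liu~\cite{GLWulff,GLSingular} and Figueiredo--Mahanta~\cite{FM}. Convex symmetrization~\cite{AFTL} reduces such energies to one variable. Guo--Liu~\cite{GL} use this to identify the perturbed problem on $\R^2$ for any norm with the Euclidean one, by an exact change of parameters. For anisotropy given by a norm, the whole-space problem is thus the isotropic problem in other variables.

This reduction is lost when the exponents differ. The spaces in question go back to Troisi~\cite{Troisi}. Their exponential embedding, with an unspecified exponent, is contained in Cianchi's theorem~\cite{Cianchi00}. Klimov's symmetrization (see~\cite{Cianchi07}) applies to \eqref{eq:energy} but is not sharp. For $n=2$ and $p=p_1$, it gives the sharp exponent multiplied by $2p^{-1/p'}(p')^{-1/p}$, a factor that is less than one for $p\ne2$ and tends to zero as $p\to1$. For $\sum1/p_i>1$, Sobolev extremals and fundamental solutions were constructed by El Hamidi--Rakotoson~\cite{ER} and C\^irstea--V\'etois~\cite{CV}, without explicit formulas. To our knowledge, the sharp exponent in the borderline case was not known for any unequal exponents.

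We compute this exponent by writing the fundamental solution as an envelope of functions with separated variables. Its flux is parallel to the generator of the anisotropic dilations, and it yields an isocapacitary inequality with the sharp leading constant. The use of kernels for sharp exponents goes back to Adams~\cite{Adams}. Kernels built from nonlinear fundamental solutions were used on Heisenberg and Carnot groups by Cohn--Lu~\cite{CohnLu} and Balogh--Manfredi--Tyson~\cite{BMT}, where all derivatives have the same integrability. Define
\begin{equation}
 \omega=\frac{2^n}{(n-1)!}\prod_{i=1}^n(p_i-1)\,\Gamma\Bigl(1-\frac1{p_i}\Bigr),
 \qquad \alpha=\omega^{1/(n-1)}.
 \label{eq:alpha}
\end{equation}

\begin{theorem}\label{thm:sharp}
Let $1\le q<\infty$. There is $C=C(\vec p,q)$ such that the following hold for all $u\in\W$ with $\E(u)\le1$.
\begin{enumerate}
\item $\displaystyle\int_{\R^n}\bigl(e^{\alpha|u|^{n'}}-1\bigr)\dd\le C\,|\{u\ne0\}|$.
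\item $\displaystyle\int_{\{|u|>1\}}|u|^{-q/(n-1)}e^{\alpha|u|^{n'}}\dd\le C\|u\|_q^q$.
\item If $\E(u)+\|u\|_q^q\le1$, then
$\displaystyle\int_{\{|u|>1\}}|u|^{(n-q)/(n-1)}e^{\alpha|u|^{n'}}\dd\le C$.
\end{enumerate}
Each estimate fails if its integrand is multiplied by $H(|u|)$, where $H\ge0$ and $\limsup_{t\to\infty}H(t)=\infty$. In particular, $\alpha$ cannot be increased.
\end{theorem}

The concentrating functions that show optimality in (i) have increasingly elongated supports. In a bounded domain they must be shrunk, and this improves the inequality by a power.

\begin{theorem}\label{thm:bounded}
Let $\Omega\subset\R^n$ be nonempty, bounded and open.
\begin{enumerate}
\item For all $u\in W_0^{1,\vec p}(\Omega)$ with $\E(u)\le1$,
\[
 \int_\Omega(1+|u|)^{(n-p_1)/(n-1)}e^{\alpha|u|^{n'}}\dd\le C(\vec p,\Omega).
\]
This growth is optimal in the sense of Theorem~\ref{thm:sharp}.
\item If the exponents are not all equal, then $u\mapsto\int_\Omega e^{\alpha|u|^{n'}}\dd$ is weakly sequentially continuous on $\{u\in W_0^{1,\vec p}(\Omega):\E(u)\le1\}$ and attains its maximum there.
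\end{enumerate}
\end{theorem}

When the support is free, concentration remains possible. The analogues of the Carleson--Chang and Li--Ruf suprema are
\begin{equation}
 \begin{aligned}
 S_0&=\sup\Bigl\{\int_{\R^n}\phi_0(\alpha|u|^{n'})\dd:\ u\in\W,\ \E(u)\le1,\ |\{u\ne0\}|\le1\Bigr\},\\
 S_1&=\sup\Bigl\{\int_{\R^n}\phi_1(\alpha|u|^{n'})\dd:\ u\in\W,\ \E(u)+\|u\|_n^n\le1\Bigr\},
 \end{aligned}
 \label{eq:suprema}
\end{equation}
where $\phi_0(T)=e^T-1$ and $\phi_1(T)=\sum_{k\ge n-1}T^k/k!$. Both are finite by Theorem~\ref{thm:sharp}.

\begin{theorem}\label{thm:extremals}
For every $n\ge2$ and all exponents as in \eqref{eq:energy}, the suprema $S_0$ and $S_1$ are attained.
\end{theorem}

The classical proofs compute the concentration level and exceed it with a test function made from an explicit bubble and a Green function. We have no formula for the bubble, the optimal support or the concentration level. Instead we show that an almost optimal concentrating function is close to the fundamental solution along a long neck, and that cutting out most of the neck increases its value by a definite amount. This argument needs no regularity theory for the Euler--Lagrange equation.

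The first inequality of Theorem~\ref{thm:sharp} also has a homogeneous form.

\begin{corollary}\label{cor:product}
If $u\in\W$ and $\Omega=\{u\ne0\}$ has finite positive measure, then
\[
 \int_\Omega\exp\Biggl[\Bigl(\frac{\omega\,|u|^n}{n\prod_i\|\partial_iu\|_{p_i}}\Bigr)^{1/(n-1)}\Biggr]\dd\le C(\vec p)\,|\Omega|,
\]
and $\omega$ cannot be increased. For $n=2$ and $1<p<\infty$, this reads
\[
 \int_\Omega\exp\Bigl(\frac{2\pi}{\sin(\pi/p)}\,\frac{u^2}{\|\partial_1u\|_p\|\partial_2u\|_{p'}}\Bigr)\dd\le C(p)\,|\Omega|.
\]
\end{corollary}

Section~\ref{sec:prelim} constructs the fundamental solution and collects the estimates derived from it. Section~\ref{sec:sharp} proves Theorems~\ref{thm:sharp} and~\ref{thm:bounded} and the corollary. Section~\ref{sec:extremals} proves Theorem~\ref{thm:extremals}.

\section{Preliminary results and capacity estimates}\label{sec:prelim}

The positive constants $c,C$ depend only on $\vec p$ and on the fixed parameters of each statement. Put
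\[
 \Phi(\xi)=\sum_i\frac{|\xi_i|^{p_i}}{p_i},\qquad
 \Phi^*(\zeta)=\sum_i\frac{|\zeta_i|^{p_i'}}{p_i'},
\]
so that $\E(u)=n\int\Phi(\nabla u)\dd$. Note that $\sum1/p_i'=n-1$. We use three scalings.

The \emph{dilation} $\rho_tx=(e^{t/p_1}x_1,\dots,e^{t/p_n}x_n)$ has Jacobian $e^t$, and $\E(u\circ\rho_t)=\E(u)$. The \emph{amplitude scaling}
\begin{equation}
 R_su(x)=s\,u\bigl(s^{n/p_1-1}x_1,\dots,s^{n/p_n-1}x_n\bigr),\qquad s>0,
 \label{eq:amplitude}
\end{equation}
is equimeasurable with $su$ and satisfies $\E(R_su)=s^n\E(u)$. Finally, let $u\in\W\setminus\{0\}$. Then $P=\prod\|\partial_iu\|_{p_i}>0$, the diagonal matrix $L$ with entries $P^{1/p_i}/\|\partial_iu\|_{p_i}$ has determinant one, and
\begin{equation}
 \E(u\circ L)=n\prod_i\|\partial_iu\|_{p_i}\le\E(u)
 \label{eq:product}
\end{equation}
by Young's inequality.

For $x\ne0$ and $t\in\R$, set $\theta_i(x,t)=e^{(p_i'-1)t}(|x_i|/p_i)^{p_i'}$. Let $\tau(x)$ be the unique $t$ with $\sum_i\theta_i(x,t)=1$, and put $\tau(0)=+\infty$. Define
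\begin{equation}
 G(x)=\max_{t\in\R}\Bigl\{t-\sum_i(p_i-1)\theta_i(x,t)\Bigr\},\qquad
 z(x)=e^{\tau(x)}\Bigl(\frac{x_1}{p_1},\dots,\frac{x_n}{p_n}\Bigr).
 \label{eq:G}
\end{equation}

\begin{lemma}\label{lem:G}
The functions $\tau$ and $G$ are $C^1$ away from the origin, and $\tau-p_n\le G\le\tau$. Moreover:
\begin{enumerate}
\item $\tau\circ\rho_t=\tau-t$, $G\circ\rho_t=G-t$ and $|\{\tau>t\}|=\omega e^{-t}$.
\item $|\partial_iG|^{p_i-2}\partial_iG=-z_i$, $\sum_i|z_i|^{p_i'}=e^\tau$, and $\dv z=\omega\delta_0$ in distributions.
\item If $U=\{t_1<\tau<t_2\}$ or $U=\{t_1<G<t_2\}$, then
\begin{equation}
 \int_U\Phi(\nabla G)\dd=\frac\omega n(t_2-t_1),\qquad
 \int_U\Phi^*(z)\dd=\frac\omega{n'}(t_2-t_1).
 \label{eq:shell}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(p_i-1)(p_i'-1)=1$, the $t$-derivative of the expression in braces is $1-\sum\theta_i$. The maximum is therefore attained at $t=\tau(x)$, which is $C^1$ by the implicit function theorem. This gives the bounds on $G$, and
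\[
 \partial_iG=-(p_i-1)\,\partial_{x_i}\theta_i(x,t)\big|_{t=\tau(x)}
 =-\operatorname{sgn}(x_i)\bigl(e^\tau|x_i|/p_i\bigr)^{p_i'-1}.
\]
Hence $|\partial_iG|^{p_i-2}\partial_iG=-z_i$ and $|\partial_iG|^{p_i}=|z_i|^{p_i'}=e^\tau\theta_i(x,\tau)$. The scaling laws follow from $\theta_i(\rho_sx,t-s)=\theta_i(x,t)$.

The set $K=\{\tau>0\}=\{\sum(|x_i|/p_i)^{p_i'}<1\}$ is bounded and convex. Dirichlet's integral formula gives
\[
 |K|=\frac{2^n\prod_ip_i\Gamma(1+1/p_i')}{\Gamma(n)}=\omega,\qquad
 \int_K\theta_i(x,0)\dd=\frac{\omega}{np_i'}.
\]
Let $X=(x_i/p_i)_i$ be the generator of $\rho_t$, and let $d\mathfrak m=(X\cdot\nu)\,d\mathcal H^{n-1}$ on $\partial K$, where $\nu$ is the outer normal. We have $\dv X=1$ and $\dv(\theta_i(\cdot,0)X)=p_i'\theta_i(\cdot,0)$. Thus
\[
 \mathfrak m(\partial K)=\omega,\qquad \int_{\partial K}\theta_i(y,0)\,d\mathfrak m(y)=\frac\omega n.
\]
In the coordinates $x=\rho_{-t}y$, with $y\in\partial K$, we have $\tau=t$, $G=t+G(y)$ and $dx=e^{-t}\,dt\,d\mathfrak m(y)$. It follows that $\int_U|z_i|^{p_i'}\dd=\omega(t_2-t_1)/n$ for each $i$, which proves \eqref{eq:shell}. The field $z$ is locally integrable, and for $\varphi\in C_c^1(\R^n)$,
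\[
 \int z\cdot\nabla\varphi\dd=-\int_{\partial K}\int_\R\frac d{dt}\varphi(\rho_{-t}y)\,dt\,d\mathfrak m(y)=-\omega\varphi(0).\qedhere
\]
\end{proof}

\begin{remark}
The construction is not confined to the borderline case. For arbitrary $p_i>1$, define $\sigma$ by $(1+\sigma)\sum1/p_i'=n-1$, and put $a_i=1-(1+\sigma)/p_i'$, so that $\sum a_i=1$. If $\sigma\ne0$ and all $a_i$ are positive, consider
\[
 \max_{t\in\R}\Bigl\{\frac{e^{\sigma t}}\sigma-\sum_i\frac1{p_i'}(a_ie^t)^{p_i'-1}|x_i|^{p_i'}\Bigr\}.
\]
The maximum is attained at the root $\tau$ of $\sum p_i^{-1}a_i^{p_i'-1}(e^{a_i\tau}|x_i|)^{p_i'}=1$, and the flux is $e^\tau(a_ix_i)_i$. The last computation above, with the dilations $(e^{a_it}x_i)_i$, shows that this flux has divergence equal to a positive multiple of $\delta_0$.
\end{remark}

We next average $z$ over an arbitrary set. The choice $\kappa=2$ below is used only in Section~\ref{sec:extremals}.

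\begin{lemma}\label{lem:average}
Let $|A|=a$ and $|B|\le b$, where $0<a\le b<\infty$. Put $\ell=-\log a$ and
\[
 z^\out=z\mathbf 1_{\{\tau\le\ell\}},\quad z^\ins=z\mathbf 1_{\{\tau>\ell\}},\quad
 Z^\out=a^{-1}\mathbf 1_A*z^\out,\quad Z^\ins=a^{-1}\mathbf 1_A*z^\ins.
\]
Then $Z^\out$ and $Z^\ins$ are bounded, and there is $C_0=C_0(\vec p)>0$ such that
\begin{equation}
 \int_B\Phi^*(Z^\out+\kappa Z^\ins)\dd\le\frac\omega{n'}\Bigl(\log\frac ba+C_0\Bigr),\qquad\kappa\in\{1,2\}.
 \label{eq:average}
\end{equation}
\end{lemma}

\begin{proof}
From $|z_i|\le e^{\tau/p_i'}$ and Lemma~\ref{lem:G}(i), we get $|z_i^\out|\le a^{-1/p_i'}$ and $\|z_i^\ins\|_1\le Ca^{1/p_i}$. Hence $|Z_i^\out|+|Z_i^\ins|\le Ca^{-1/p_i'}$ and $\|Z_i^\ins\|_1\le Ca^{1/p_i}$. The mean value theorem gives
\[
 |Z_i^\out+\kappa Z_i^\ins|^{p_i'}\le|Z_i^\out|^{p_i'}+Ca^{-1/p_i}|Z_i^\ins|,
\]
and the last term has integral at most $C$. By Jensen's inequality,
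\[
 \int_B\Phi^*(Z^\out)\dd\le\sup_y\int_{B-y}\Phi^*(z^\out)\dd\le\frac\omega{n'}\log\frac ba+1.
\]
Here we used \eqref{eq:shell} on $\{-\log b<\tau\le\ell\}$, and $\Phi^*(z)\le1/b$ on $\{\tau\le-\log b\}$.
\end{proof}

\begin{proposition}\label{prop:capacity}
Let $h>0$ and $v\in\W$ satisfy $0\le v\le h$, $|\{v>0\}|\le b<\infty$ and $|\{v=h\}|=a>0$. Then
\begin{align}
 \omega h&\le\frac{\E(v)}n+\frac\omega{n'}\Bigl(\log\frac ba+C_0\Bigr),\label{eq:linear}\\
 \omega h^n&\le\E(v)\Bigl(\log\frac ba+C_0\Bigr)^{n-1}.\label{eq:capacity}
\end{align}
\end{proposition}

\begin{proof}
Take $A=\{v=h\}$ and $B=\{v>0\}$. The gradient of $v$ vanishes almost everywhere outside $B$, so $v\in W^{1,1}(\R^n)$. The bounded field $Z^\out+Z^\ins$ has divergence $\omega a^{-1}\mathbf 1_A$. Therefore
\begin{equation}
 \omega h=-\int_B(Z^\out+Z^\ins)\cdot\nabla v\dd.
 \label{eq:representation}
\end{equation}
Young's inequality and \eqref{eq:average} give \eqref{eq:linear}. Applying \eqref{eq:linear} to $R_sv$, with $sh=\log(b/a)+C_0$, gives \eqref{eq:capacity}.
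\end{proof}

For $0\le u\in\W$ and $T>0$, define
\[
 \mu(T)=|\{\alpha u^{n'}\ge T\}|,\qquad
 \eta(T)=n\int_{\{\alpha u^{n'}>T\}}\Phi(\nabla u)\dd.
\]
Apply \eqref{eq:capacity} to the part of $u$ between two levels. Since $\alpha^{n-1}=\omega$, we get
\begin{equation}
 \bigl(T_2^{1/n'}-T_1^{1/n'}\bigr)^n\le\bigl(\eta(T_1)-\eta(T_2)\bigr)\Bigl(\log\frac{\mu(T_1)}{\mu(T_2)}+C_0\Bigr)^{n-1}
 \label{eq:twolevels}
\end{equation}
whenever $0<T_1<T_2$ and $\mu(T_2)>0$. The second part of the next lemma adapts the one-dimensional arguments of Moser~\cite{Moser} and Adams~\cite{Adams} to this estimate.

\begin{lemma}\label{lem:levels}
Let $0\le u\in\W$, $\E(u)\le1$ and $c_0=1/(2n-2)$.
\begin{enumerate}
\item For $T\ge4$ and $T_*=T^{-1/(n-1)}$,
\begin{equation}
 \mu(T)\le C\mu(T_*)\,e^{-c_0T(1-\eta(T_*))}\,e^{-T-c_0T\eta(T)}.
 \label{eq:weak}
\end{equation}
\item Suppose that, for some $M>0$ and $\sigma\in\R$,
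\begin{equation}
 g(T):=M^{-1}T^{-\sigma}e^T\mu(T)\le e^{-c_0T\eta(T)},\qquad T\ge4.
 \label{eq:g}
\end{equation}
For $\lambda\ge1$, the set $\{T\ge4:g(T)\ge e^{-\lambda}\}$ is covered by $[0,C\lambda]$ and one further interval of length $C\lambda$, where $C=C(\vec p,\sigma)$. Consequently,
\begin{equation}
 \int_4^\infty\min\{g,e^{-\lambda}\}\,dT\le C\lambda e^{-\lambda},\qquad \int_4^\infty g\,dT\le C.
 \label{eq:tail}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), assume $\mu(T)>0$ and write $\eta(T_*)-\eta(T)=1-\varepsilon$. By \eqref{eq:twolevels}, $0\le\varepsilon<1$ and
\[
 \log\frac{\mu(T_*)}{\mu(T)}+C_0\ge\frac{T(1-1/T)^{n'}}{(1-\varepsilon)^{1/(n-1)}}
 \ge(T-2)\Bigl(1+\frac\varepsilon{n-1}\Bigr)\ge T-2+c_0T\varepsilon.
\]

For (ii), let $T_1$ and $T_2=T_1+d$ belong to the set, with $d\ge\lambda$. By \eqref{eq:g},
\[
 \eta(T_1)\le\frac\lambda{c_0T_1},\qquad
 \log\frac{\mu(T_1)}{\mu(T_2)}\le d+\lambda+|\sigma|\log\frac{T_2}{T_1}\le Cd.
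\]
The left side of \eqref{eq:twolevels} is at least $cd^n/T_2$. Hence $d\le C'\lambda T_2/T_1=C'\lambda(1+d/T_1)$. If $T_1\ge2C'\lambda$, this gives $d\le2C'\lambda$, and the covering follows. In particular $|\{g\ge s\}|\le C\log(1/s)$ for $s\le e^{-1}$. Integration in $s$, together with $g\le1$, proves \eqref{eq:tail}.
\end{proof}

The remaining lemmas are needed for attainment. We measure the distance from $G$ by
\[
 D(\xi)=D(x,\xi)=\Phi(\xi)+\Phi^*(z(x))+z(x)\cdot\xi\ge0,
\]
which vanishes at $\xi=\nabla G(x)$. Young's inequality gives
\begin{equation}
 \Phi(\xi)\le2D(\xi)+C\Phi^*(z),\quad
 \Phi^*(z)\le2D(\xi)+C\Phi(\xi),\quad
 D(\xi)\le2\Phi(\xi)+2\Phi^*(z).
 \label{eq:D}
\end{equation}
Fix a smooth function $\chi_0:\R\to[0,1]$ equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$. Fix also $\beta$ with
\begin{equation}
 1<2\beta<r:=\min\{p_1,n'\}\le2.
 \label{eq:beta}
\end{equation}

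\begin{lemma}\label{lem:gluing}
Let $U=\{t<\tau<t+1\}$, and let $\chi$ be $\chi_0(\tau-t)$ or $1-\chi_0(\tau-t)$. Suppose that $v\in W^{1,1}(U)$ and $\varepsilon:=\int_UD(\nabla v)\dd\le C_*$. Put $w=v-G$, and let $\bar v,\bar w$ be the means on $U$. Then
\begin{equation}
 \int_U\Phi\bigl(\nabla(\chi(v-\bar v))\bigr)\dd\le C,\qquad
 \int_UD\bigl(\nabla G+\nabla(\chi(w-\bar w))\bigr)\dd\le C\varepsilon^\beta,
 \label{eq:gluing}
\end{equation}
where $C$ depends on $C_*$ but not on $t$.
\end{lemma}

\begin{proof}
We first record an interior estimate. For bounded open sets $O'\Subset O$ and $q<\infty$,
\begin{equation}
 \|f\|_{L^q(O')}\le C\Bigl(\|f\|_{L^1(O)}+\sum_i\|\partial_if\|_{L^{p_i}(O)}\Bigr).
 \label{eq:interior}
\end{equation}
Indeed, $\omega\zeta f=\sum_iz_i*(\zeta\partial_if+f\partial_i\zeta)$ for $\zeta\in C_c^\infty(O)$, and $z_i\in L^s_{\mathrm{loc}}$ for $s<p_i'$. By Young's convolution inequality, the terms containing $\partial_if$ are controlled in every $L^q(O)$. The other terms carry $L^s$ to $L^q$ when $1/s-1/q<1/p_n$. Finitely many iterations with nested cutoffs prove \eqref{eq:interior}.

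By dilation we may take $t=0$. Then $U$ is the region between two nested convex bodies, so it is a connected Lipschitz domain. By \eqref{eq:D}, $\partial_iv$ and $\partial_iw$ are bounded in $L^{p_i}(U)$. Poincar\'e's inequality and \eqref{eq:interior} then bound $v-\bar v$ and $w-\bar w$ in every $L^q(U')$, where $U'=\{1/4<\tau<3/4\}$. This proves the first estimate in \eqref{eq:gluing}.

For the second, write $D(\nabla G+\xi)=\sum_id_{p_i}(\partial_iG,\xi_i)$, where
\[
 d_p(a,s)=\frac{|a+s|^p-|a|^p}p-|a|^{p-2}as\simeq(|a|+|s|)^{p-2}s^2.
\]
The Cauchy--Schwarz inequality gives
\[
 \Bigl(\int_U|\partial_iw|\dd\Bigr)^2\le C\varepsilon\int_U(|\partial_iG|+|\partial_iw|)^{2-p_i}\dd.
\]
If $p_i\le2$, the last integral is bounded because $2-p_i<p_i$. If $p_i>2$, it is at most $C\int_U|x_i|^{-(p_i-2)/(p_i-1)}\dd<\infty$. The Sobolev--Poincar\'e inequality in $W^{1,1}(U)$ therefore gives $\|w-\bar w\|_{L^r(U)}\le C\varepsilon^{1/2}$. Since $2\beta<r$, H\"older's inequality and the $L^q(U')$ bounds yield
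\[
 \int_{U'}|w-\bar w|^s\dd\le C_s\|w-\bar w\|_{L^r(U)}^{2\beta}\le C_s\varepsilon^\beta,\qquad s\ge r.
\]
The function $s\mapsto(|a|+s)^{p-2}s^2$ is increasing and doubling on $(0,\infty)$, and $\nabla G$ is bounded on $U$. Hence the second integrand in \eqref{eq:gluing} is at most
\[
 CD(\nabla v)+C\,\mathbf 1_{U'}\sum_i\bigl(|w-\bar w|^{\min\{p_i,2\}}+|w-\bar w|^{p_i}\bigr).
\]
All the exponents here are at least $r$, and $\varepsilon\le C\varepsilon^\beta$. The estimate follows.
\end{proof}

Call $u\ge0$ \emph{symmetric} if it is even in each $x_i$ and nonincreasing in each $|x_i|$. Steiner symmetrization in $x_i$ does not increase any $\|\partial_ju\|_{p_j}$. For $j=i$, this is the one-dimensional P\'olya--Szeg\H o inequality. For $j\ne i$, apply the nonexpansivity of rearrangement~\cite[Theorem 3.5]{LL} to difference quotients. Successive symmetrizations thus replace $|u|$ by an equimeasurable symmetric function with no larger energy.

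\begin{lemma}\label{lem:compact}
If $u_k$ are symmetric and $\E(u_k)+\|u_k\|_n^n$ is bounded, then a subsequence converges in measure on $\R^n$ to some $u\in\W$, and $\E(u)\le\liminf\E(u_k)$ along it.
\end{lemma}

\begin{proof}
Rellich's theorem gives convergence in $L^1_{\mathrm{loc}}$ along a subsequence, and the derivatives converge weakly in $L^{p_i}$. It remains to control the tails. For $\varepsilon>0$, the functions $w_k=\min\{(u_k-\varepsilon)_+,\varepsilon\}$ have supports of bounded measure and are bounded in $W^{1,1}(\R^n)$. Let $L$ be a positive integer and $Q\subset\{|x_i|\ge L\}$ a unit lattice cube. Monotonicity in $|x_i|$ gives $|Q\cap\{w_k>0\}|\le C_\varepsilon/L$. By the H\"older and Sobolev inequalities,
\[
 \int_Qw_k\dd\le C_\varepsilon L^{-1/n}\|w_k\|_{W^{1,1}(Q)}.
\]
Summing over $Q$ gives $|\{u_k>2\varepsilon\}\setminus[-L,L]^n|\le C_\varepsilon L^{-1/n}$, uniformly in $k$.
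\end{proof}

\section{The sharp exponent and exact growth}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume $u\ge0$ and $u\not\equiv0$. For $T\ge4$, the value $T_*$ corresponds to the level $t_*=\alpha^{-1/n'}T^{-1/n}$ of $u$. Hence
\begin{equation}
 \mu(T_*)\le|\{u>0\}|,\qquad \mu(T_*)\le CT^{q/n}\|\min\{u,t_*\}\|_q^q.
 \label{eq:base}
\end{equation}
In case (iii) we also have $\|u\|_q^q\le1-\E(u)\le1-\eta(T_*)$. Since $se^{-c_0Ts}\le C/T$ for $s\ge0$, this gives
\begin{equation}
 \mu(T_*)\,e^{-c_0T(1-\eta(T_*))}\le CT^{q/n-1}.
 \label{eq:gain}
\end{equation}
By \eqref{eq:weak}, hypothesis \eqref{eq:g} holds in the three cases with
\begin{equation}
 (M,\sigma)=\bigl(C|\{u>0\}|,\,0\bigr),\qquad\bigl(C\|u\|_q^q,\,q/n\bigr),\qquad\bigl(C,\,q/n-1\bigr),
 \label{eq:choices}
\end{equation}
respectively. The layer-cake formula and \eqref{eq:tail} now give
\[
 \int_{\{\alpha u^{n'}\ge4\}}(\alpha u^{n'})^{-\sigma}e^{\alpha u^{n'}}\dd
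 \le C\mu(4)+CM\int_4^\infty g\,dT\le CM.
\]
Where $\alpha u^{n'}<4$, the integrands are bounded, and the domain of integration has measure at most $|\{u>0\}|$ or $\|u\|_q^q$. This proves the three inequalities.

For optimality, take the compactly supported Lipschitz functions $v_T=\min\{G_+,T\}$. By Lemma~\ref{lem:G},
\[
 \E(v_T)=\omega T,\qquad |\{v_T=T\}|=|\{G>0\}|\,e^{-T},\qquad \|v_T\|_q\le C.
\]
Let $u_T=R_sv_T$ with $s^n=1/(\omega T)$. Then $\E(u_T)=1$, the support has fixed measure, and $\|u_T\|_q^q\le CT^{-q/n}$. Moreover, $\alpha u_T^{n'}=T$ on a set of measure $ce^{-T}$. On this set alone, the left sides of (i) and (ii) are at least a fixed multiple of the right sides. Since $T$ is any large number, no factor $H$ can be inserted.

For (iii), take $s^n=(1-1/T)/(\omega T)$, and dilate $R_sv_T$ so that volumes are multiplied by $cT^{q/n-1}$. For small $c$, the resulting function $u$ satisfies $\E(u)+\|u\|_q^q\le1$. On a set of measure $c'T^{q/n-1}e^{-T}$, we have $\alpha u^{n'}=T(1-1/T)^{1/(n-1)}\ge T-1$. The same conclusion follows.
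\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $u\ge0$. Poincar\'e's inequality in the variable $x_1$ gives
\[
 \|\min\{u,t_*\}\|_{p_1}^{p_1}\le C\E(\min\{u,t_*\})\le C\bigl(1-\eta(T_*)\bigr).
\]
By \eqref{eq:base}, estimate \eqref{eq:gain} holds with $q=p_1$. The preceding proof, with $\sigma=p_1/n-1$, gives the inequality in (i).

The support of $u_T$ lies in $\{|x_i|\le Cs^{1-n/p_i},\ i=1,\dots,n\}$. Dilate so that volumes are multiplied by $\varepsilon s^{n-p_1}$. The new support satisfies $|x_i|\le C\varepsilon^{1/p_i}s^{1-p_1/p_i}$. Since $p_1\le p_i$, a translate fits in $\Omega$ for a fixed small $\varepsilon$ and all large $T$. The function satisfies $\alpha u^{n'}=T$ on a set of measure $cT^{p_1/n-1}e^{-T}$. This proves optimality.

If the exponents are not all equal, then $p_1<n$, and (i) makes $e^{\alpha|u|^{n'}}$ uniformly integrable on $\{\E\le1\}$. This set is weakly sequentially compact, and weak convergence in it implies convergence in $L^1(\Omega)$. Vitali's theorem proves (ii).
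\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
Apply Theorem~\ref{thm:sharp}(i) to $R_s(u\circ L)$, with $L$ as in \eqref{eq:product} and $s^{-n}=\E(u\circ L)$. Optimality follows from the inequality in \eqref{eq:product}. For $n=2$, we have $(p-1)(p'-1)=1$, and the reflection formula gives $\omega=4\pi/\sin(\pi/p)$.
\end{proof}

\section{The concentration level and attainment}\label{sec:extremals}

We treat both suprema in \eqref{eq:suprema} together, with an index $\iota\in\{0,1\}$. Let $\V_\iota$ consist of the nonzero functions $0\le v\in\W$ with $|\{v>0\}|\le1$ if $\iota=0$, and with $v\in L^n$ if $\iota=1$. Put
\[
 N(v)=\frac{\E(v)+\iota\|v\|_n^n}\omega,
\]
and call $u$ \emph{normalized} if $\omega N(u)=1$. The scaling $R_s$ preserves $\V_\iota$ and multiplies $N$ by $s^n$. Thus
\begin{equation}
 S_\iota=\sup_{v\in\V_\iota}\int_{\R^n}\phi_\iota\bigl(v^{n'}N(v)^{-1/(n-1)}\bigr)\dd.
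 \label{eq:homogeneous}
\end{equation}
By \eqref{eq:choices}, every normalized $u\in\V_\iota$ satisfies \eqref{eq:g} with $\sigma=0$ and a fixed $M$.

Convexity gives the tangent-line inequality
\begin{equation}
 h^{n'}N^{-1/(n-1)}\ge n'h-\frac N{n-1},\qquad h\ge0,\ N>0.
 \label{eq:tangent}
\end{equation}
As in Carleson--Chang~\cite{CC}, we control concentration by linearizing the exponent in this way. Define
\[
 J(v)=e^{-N(v)/(n-1)}\int_{\R^n}\bigl(e^{n'v}-e^{n'}\bigr)_+\dd,\qquad
 \Lambda=\lim_{R\to\infty}\ \sup\{J(v):v\in\V_\iota,\ N(v)\ge R\}.
\]

\begin{lemma}\label{lem:J}
The functional $J$ is bounded on $\V_\iota$. Given $\varepsilon>0$, there are $c,C>0$ with the following property. If $v\in\V_\iota$, $J(v)\ge\varepsilon$ and $N=N(v)\ge C$, then for some $h\ge N/(2n)$ the number $\ell=-\log|\{v\ge h\}|$ satisfies
\begin{equation}
 \ell\ge cN,\qquad \frac Nn+\frac\ell{n'}\le h+C.
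 \label{eq:peak}
\end{equation}
\end{lemma}

\begin{proof}
We have $J(v)=n'\int_1^\infty f(h)\,dh$, where $f(h)=e^{n'h-N/(n-1)}|\{v\ge h\}|$. Since $|\{v\ge1\}|\le1+\omega N$, the range $1\le h\le N/(2n)$ contributes at most $CN^2e^{-N/(2n-2)}$.

Let $\mu$ and $g$ belong to the normalization of $v$, and put $T(h)=h^{n'}N^{-1/(n-1)}$. By \eqref{eq:tangent}, $f(h)\le e^{T(h)}\mu(T(h))$. For $h\ge\max\{1,N/(2n)\}$, we have $T(h)\ge ch$ and $T'(h)\ge c$. Changing variables and using \eqref{eq:tail} shows that $J$ is bounded.

Suppose now that $N$ is large and $f\le Me^{-\lambda}$ on $[N/(2n),\infty)$. Then $f(h)\le M\min\{g(T(h)),e^{-\lambda}\}$ there, so this range contributes at most $C\lambda e^{-\lambda}$. For $\lambda$ large in terms of $\varepsilon$, this contradicts $J(v)\ge\varepsilon$. Hence $f(h)\ge c$ at some $h\ge N/(2n)$, which is the second inequality in \eqref{eq:peak}. The first follows from $e^{-\ell}=\mu(T(h))\le Me^{-T(h)}$.
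\end{proof}

\begin{lemma}\label{lem:concentration}
Let $u_k\in\V_\iota$ be normalized. If $u_k\to0$ in measure and $\iota\|u_k\|_n\to0$, then
\[
 \limsup_{k\to\infty}\int_{\R^n}\phi_\iota(\alpha u_k^{n'})\dd\le\Lambda.
\]
\end{lemma}

\begin{proof}
The integral equals $\int_0^\infty\phi_\iota'(T)\mu_k(T)\,dT$, and $\phi_\iota'\le e^T$. The contribution of any bounded interval tends to zero. For $\iota=0$, this follows from $\mu_k\le1$ and dominated convergence. For $\iota=1$, it is $O(\|u_k\|_n^n)$.

Fix $\lambda\ge1$. By Lemma~\ref{lem:levels}(ii), there are $T_k\ge4$ such that the integral is at most
\[
 \int_{T_k}^{T_k+C\lambda}e^T\mu_k\,dT+C\lambda e^{-\lambda}+o(1).
\]
We need only consider subsequences with $T_k\to\infty$. Let $v_k=R_su_k$ with $s^n=\omega T_k$. Then $N(v_k)=T_k$, and $\alpha u_k^{n'}$ is equimeasurable with $v_k^{n'}T_k^{-1/(n-1)}$. Taylor's theorem gives
\[
 \min\bigl\{h^{n'}T_k^{-1/(n-1)},\,T_k+C\lambda\bigr\}\le n'h-\frac{T_k}{n-1}+\frac{C\lambda^2}{T_k},\qquad h\ge T_k.
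\]
Therefore
\[
 \int_{T_k}^{T_k+C\lambda}e^T\mu_k\,dT\le(1+o(1))\int_{\{v_k\ge T_k\}}e^{n'v_k-T_k/(n-1)}\dd\le(1+o(1))J(v_k).
\]
Let $k\to\infty$ and then $\lambda\to\infty$.
\end{proof}

The next lemma finds the neck along which a competitor is close to $G$.

\begin{lemma}\label{lem:neck}
Given $\varepsilon>0$, there are $c,C>0$ with the following property. If $v\in\V_\iota$, $J(v)\ge\varepsilon$ and $N(v)\ge C$, then
\begin{equation}
 |\{v>1\}|\ge c,\qquad \iota\|v\|_n^n\le C.
 \label{eq:foot}
\end{equation}
Moreover, there is $\ell\ge cN(v)$ such that, after a translation of $v$,
\begin{equation}
 \int_{\{0<\tau<\ell\}}D(\nabla v)\dd+\int_{\R^n\setminus\{0<\tau<\ell\}}\Phi(\nabla v)\dd\le C.
 \label{eq:neck}
\end{equation}
\end{lemma}

\begin{proof}
Take $h$ and $\ell$ from Lemma~\ref{lem:J}, and put
\[
 \hat v=\min\{(v-1)_+,h-1\},\qquad A=\{v\ge h\},\qquad B=\{v>1\},\qquad b=|B|.
\]
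Combining \eqref{eq:linear} for $\hat v$ with \eqref{eq:peak}, we get
\[
 0\le\E(v)-\E(\hat v)+\iota\|v\|_n^n=\omega N(v)-\E(\hat v)\le(n-1)\omega\log b+C.
\]
We have $b\le1$ if $\iota=0$, and $b\le\|v\|_n^n$ if $\iota=1$. In either case $c\le b\le C$. This proves \eqref{eq:foot} and
\begin{equation}
 \E(v)-\E(\hat v)\le C.
 \label{eq:truncation}
\end{equation}

Young's inequality, \eqref{eq:average} with $\kappa=2$, and \eqref{eq:peak} give
\[
 -\int(Z^\out+2Z^\ins)\cdot\nabla\hat v\dd\le\frac{\omega N(v)}n+\frac{\omega\ell}{n'}+C\le\omega h+C.
\]
By \eqref{eq:representation}, the corresponding integral with $\kappa=1$ equals $\omega(h-1)$. Since $Z^\out=2(Z^\out+Z^\ins)-(Z^\out+2Z^\ins)$, we obtain $-\int Z^\out\cdot\nabla\hat v\dd\ge\omega h-C$. The field $Z^\out$ is an average of translates of $z^\out$. After translating $v$, we may therefore assume
\[
 -\int z^\out\cdot\nabla\hat v\dd\ge\omega h-C.
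\]

Let $B'=\{0<\tau<\ell\}\cup(B\cap\{\tau\le0\})$. Recall that $\nabla\hat v=0$ almost everywhere outside $B$ and that $\Phi^*(z)\le1$ on $\{\tau\le0\}$. Then
\begin{align*}
 \int_{B'}D(\nabla\hat v)\dd+\int_{\{\tau\ge\ell\}}\Phi(\nabla\hat v)\dd
 &=\frac{\E(\hat v)}n+\int_{B'}\Phi^*(z)\dd+\int z^\out\cdot\nabla\hat v\dd\\
 &\le\frac{\omega N(v)}n+\frac{\omega\ell}{n'}+b-\omega h+C\le C.
\end{align*}
The first inequality in \eqref{eq:D}, used on $B\cap\{\tau\le0\}$, now gives \eqref{eq:neck} for $\hat v$. Almost everywhere on $\{\nabla v\ne\nabla\hat v\}$, we have $\nabla\hat v=0$ and hence $D(\nabla v)\le2\Phi(\nabla v)+2D(\nabla\hat v)$. By \eqref{eq:truncation}, estimate \eqref{eq:neck} holds for $v$ as well.
\end{proof}

We now shorten the neck to a length of order $m$. The lower-order terms then gain $c/m$, while $J$ loses only $o(1/m)$.

\begin{proposition}\label{prop:gap}
One has $S_\iota>\Lambda$.
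\end{proposition}

\begin{proof}
We may assume $\Lambda>0$. Let $m$ be a large integer. Take $v\in\V_\iota$ with $J(v)\ge\Lambda/2$ and with $N(v)$ so large that Lemma~\ref{lem:neck} applies and $\ell>10m$. Translate $v$ so that \eqref{eq:neck} holds. All constants below are independent of $v$ and $m$. By \eqref{eq:beta},
\[
 \gamma:=\frac\beta{1-\beta}>1.
\]

\emph{Choice of the cuts.}
This step is a form of Widman's hole-filling argument~\cite{Widman}. Put
\[
 Y_k=\int_{\{k<\tau<\ell-k\}}D(\nabla v)\dd,
\]
and let $C_1$ be twice the constant in Lemma~\ref{lem:gluing}, with $C_*$ given by \eqref{eq:neck}. If $C_2$ is large enough, some integer $k\in[m,2m)$ satisfies
\begin{equation}
 C_1(Y_k-Y_{k+1})^\beta\le Y_k+C_2m^{-\gamma}.
 \label{eq:cut}
\end{equation}
Otherwise, the numbers $y_k=Y_k+C_2m^{-\gamma}$ satisfy $y_k-y_{k+1}\ge(y_k/C_1)^{1/\beta}$ for all these $k$. Since $1/\beta=1+1/\gamma$, convexity gives $y_{k+1}^{-1/\gamma}-y_k^{-1/\gamma}\ge\gamma^{-1}C_1^{-1/\beta}$. Summing yields $C_2^{-1/\gamma}m\ge y_{2m}^{-1/\gamma}\ge\gamma^{-1}C_1^{-1/\beta}m$, which is false for large $C_2$. Fix $k$ as in \eqref{eq:cut}.

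\emph{Localization of the exponential integral.}
Let $\bar v$ be the mean of $v$ on $\{\ell-k<\tau<\ell-k+1\}$, and put
\[
 v_0=\bar v+\chi_0(\tau-\ell+k)(v-\bar v)\ge0.
\]
This function equals $v$ on $\{\tau\le\ell-k\}$. By \eqref{eq:shell}, \eqref{eq:D} and \eqref{eq:neck}, the energy of $v$ in $\{\ell-k<\tau<\ell\}$ is at least $ck-C$. The first estimate in \eqref{eq:gluing} therefore gives $\E(v_0)\le\E(v)-cm+C$. Jensen's inequality and \eqref{eq:foot} give $\iota\|v_0\|_n^n\le C$. If $\iota=0$, then $|\{v_0>0\}|\le2$, and a fixed dilation puts $v_0$ in $\V_0$. Since $J$ is bounded,
\[
 \int_{\{\tau\le\ell-k\}}\bigl(e^{n'v}-e^{n'}\bigr)_+\dd\le Ce^{N(v_0)/(n-1)}\le Ce^{-cm}e^{N(v)/(n-1)}.
\]
Consequently,
\begin{equation}
 e^{-N(v)/(n-1)}\int_{\{\tau>\ell-k\}}e^{n'v}\dd\ge J(v)-Ce^{-cm}.
 \label{eq:localized}
\end{equation}

\emph{Replacement of the neck.}
Put $w=v-G$. Let $a$ and $a'$ be the means of $w$ on $\{k<\tau<k+1\}$ and on $\{\ell-k-1<\tau<\ell-k\}$. Define
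\[
 v_1=G+a+\chi_0(\tau-k)(w-a)+\bigl(1-\chi_0(\tau-\ell+k+1)\bigr)(w-a').
\]
Then $v_1=v$ for $\tau\le k$, $v_1=G+a$ for $k+1\le\tau\le\ell-k-1$, and $v_1=v+a-a'$ for $\tau\ge\ell-k$. Lemma~\ref{lem:gluing} gives
\begin{equation}
 \int_{\{k<\tau<\ell-k\}}D(\nabla v_1)\dd\le C_1(Y_k-Y_{k+1})^\beta.
 \label{eq:cost}
\end{equation}
The function $v_1-v\in W^{1,1}$ has compact support and equals $a-a'$ near the origin. Hence $-\int z\cdot\nabla(v_1-v)\dd=\omega(a-a')$. Integrate the identity
\[
 \Phi(\nabla v_1)-\Phi(\nabla v)=D(\nabla v_1)-D(\nabla v)-z\cdot\nabla(v_1-v)
\]
and use \eqref{eq:cut} and \eqref{eq:cost}. The result is
\begin{equation}
 \E(v_1)\le\E(v)+n\omega(a-a')+Cm^{-\gamma}.
 \label{eq:v1}
\end{equation}

\emph{Removal of the neck.}
Put $t=\ell-2k-2$ and define
\[
 \tilde v=v_1\quad\text{on }\{\tau\le k+1\},\qquad
 \tilde v=v_1\circ\rho_{-t}-t\quad\text{on }\{\tau>k+1\}.
\]
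Both expressions equal $G+a$ near $\{\tau=k+1\}$, so $\tilde v\in\W$. By dilation invariance and \eqref{eq:shell},
\begin{equation}
 \E(\tilde v)=\E(v_1)-\omega t,\qquad
 \int_{\{\tau>k+2\}}e^{n'\tilde v}\dd=e^{n'(a-a')-t/(n-1)}\int_{\{\tau>\ell-k\}}e^{n'v}\dd.
 \label{eq:shortened}
\end{equation}
The energy of $\tilde v$ is that of $v$ on $\{\tau\le k\}\cup\{\tau\ge\ell-k\}$, plus that of $v_1$ on the two transition shells. Thus \eqref{eq:shell}, \eqref{eq:D}, \eqref{eq:neck} and \eqref{eq:cost} give $cm\le\E(\tilde v)\le Cm$ for large $m$.

If $\iota=1$, we must also control the mass. Since $\tilde v=v$ on $\{0<\tau<1\}$, \eqref{eq:foot} and Poincar\'e's inequality on $K=\{\tau>0\}$ give $\|\tilde v\|_{L^1(K)}\le Cm$. By \eqref{eq:interior}, $\|\tilde v\|_{L^{2n}(\{\tau>1\})}\le Cm$. H\"older's inequality then gives
\begin{equation}
 \iota\int_{\{\tau>k\}}|\tilde v|^n\dd\le Cm^ne^{-m/2}.
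 \label{eq:mass}
\end{equation}
For both values of $\iota$, the number $\tilde N=N(|\tilde v|)$ therefore satisfies
\[
 1\le\tilde N\le Cm,\qquad \tilde N\le N(v)+n(a-a')-t+Cm^{-\gamma},
\]
by \eqref{eq:v1} and \eqref{eq:shortened}. Combine this with \eqref{eq:localized} and \eqref{eq:shortened}. The terms containing $a-a'$ and $t$ cancel. Since $J$ is bounded, we obtain
\begin{equation}
 \int_{\{\tau>k+2\}}e^{n'\tilde v-\tilde N/(n-1)}\dd\ge J(v)-Cm^{-\gamma}.
 \label{eq:core}
\end{equation}

\emph{The gain.}
Put $T=|\tilde v|^{n'}\tilde N^{-1/(n-1)}$. On $\{\tau>k+2\}$, use $\phi_\iota(T)\ge e^T-C(1+\iota T^{n-1})$ together with \eqref{eq:tangent}, \eqref{eq:mass} and \eqref{eq:core}. The set $\{\tau\le k,\ v>1\}$ has measure at least $c$ by \eqref{eq:foot}, and on it $\phi_\iota(T)\ge T^{n-1}/(n-1)!\ge c/m$. Hence
\[
 \int_{\R^n}\phi_\iota(T)\dd\ge J(v)-Cm^{-\gamma}+\frac cm.
\]
If $\iota=1$, then $|\tilde v|\in\V_1$. If $\iota=0$, then $|\{\tilde v\ne0\}|\le1+\omega e^{-m}$, and a dilation into $\V_0$ divides the integral by at most this factor. By \eqref{eq:homogeneous},
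\[
 S_\iota\ge J(v)-Cm^{-\gamma}+\frac cm.
\]
Since $\gamma>1$, we can fix $m$ so that the sum of the last two terms is positive. Now let $N(v)\to\infty$ with $J(v)\to\Lambda$.
\end{proof}

On the whole space we must also exclude vanishing. We use the spreading test of Ishiwata~\cite{Ishiwata}, with a profile adapted to the exponents.

\begin{lemma}\label{lem:vanishing}
One has $S_1>\omega/(n-1)!$.
\end{lemma}

\begin{proof}
Let $v\in\V_1$ be bounded. Using $R_s$ and $\rho_t$, arrange that $\E(v)=\|v\|_n^n=1$. Apply $R_s$ with $s^n=\varepsilon$, and dilate so that the $n$th power of the $L^n$ norm is $1-\varepsilon$. The first two terms of $\phi_1$ give
\[
 S_1\ge\frac\omega{(n-1)!}(1-\varepsilon)\Bigl(1+\frac\alpha n\,\varepsilon^{1/(n-1)}\int v^{n+n'}\dd\Bigr).
\]
For $n\ge3$, a small $\varepsilon$ proves the claim. For $n=2$, it suffices to find $v$ for which the scale-invariant quotient
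\[
 Q(v)=\frac{\alpha\|v\|_4^4}{2\,\E(v)\|v\|_2^2}
\]
exceeds one. Write $p=p_1$ and take $v=\exp(-|x_1|^{p'}-|x_2|^p)$. Then $\int v^q\dd=\alpha/(pp'q)$ for $q>0$, and
\[
 \|\partial_1v\|_p^p=\frac{(p')^p}{pp'}\|v\|_p^p,\qquad
 \|\partial_2v\|_{p'}^{p'}=\frac{p^{p'}}{pp'}\|v\|_{p'}^{p'}.
\]
With $L$ as in \eqref{eq:product}, we obtain
\[
 Q(v\circ L)=\tfrac18\,p^{1+1/p}(p')^{1+1/p'}.
\]
The function $s\mapsto-(1+s)\log s$ is strictly convex on $(0,1)$, so this exceeds one when $p\ne2$. For $p=2$, the test $(1+|x|^2)^{-2}$ used in~\cite{GL} gives $Q=15/14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremals}]
By symmetrization and amplitude scaling, there is a normalized symmetric maximizing sequence $u_k\in\V_\iota$. It is bounded in $L^n$; for $\iota=0$ this follows from Theorem~\ref{thm:sharp}(i). By Lemma~\ref{lem:compact}, we may assume that $u_k\to u$ in measure.

Let $\iota=0$. Lemma~\ref{lem:concentration} and Proposition~\ref{prop:gap} show that $u\ne0$. Choose $h>0$ with $|\{u>h\}|>0$. By \eqref{eq:capacity}, $\E(\min\{u_k,h\})\ge\delta$ for some $\delta\in(0,1)$ and all large $k$. Hence $\E((u_k-h)_+)\le1-\delta$. By amplitude scaling and Theorem~\ref{thm:sharp}(i), the functions $\phi_0(\alpha u_k^{n'})$ are bounded in $L^s$ for some $s>1$. Their supports have measure at most one, so their integrals converge to $\int\phi_0(\alpha u^{n'})\dd$. The limit $u$ is admissible and attains $S_0$.

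Let $\iota=1$, and assume that $\|u_k\|_n^n\to\varrho$. Lemma~\ref{lem:concentration} and Proposition~\ref{prop:gap} give $\varrho>0$. Since $1-\eta_k(T_*)\ge\|u_k\|_n^n$, estimates \eqref{eq:weak} and \eqref{eq:base} give
\[
 e^T\mu_k(T)\le CTe^{-c_0\varrho T/2},\qquad T\ge4,
\]
for large $k$. Also, $\mu_k(T)\le\omega T^{1-n}$ for all $T>0$. Put $\psi(T)=\phi_1(T)-T^{n-1}/(n-1)!$. Dominated convergence in $\int_0^\infty\psi'\mu_k\,dT$ yields
\[
 S_1=\frac{\omega\varrho}{(n-1)!}+\int_{\R^n}\psi(\alpha u^{n'})\dd,\qquad
 \E(u)\le1-\varrho,\qquad \|u\|_n^n\le\varrho.
\]
By Lemma~\ref{lem:vanishing}, $u\ne0$. As in~\cite{GL}, we restore any lost mass by a dilation. Choose $t\ge0$ with $\|u\circ\rho_{-t}\|_n^n=\varrho$. Then $u\circ\rho_{-t}$ is admissible, and its value is
\[
 \frac{\omega\varrho}{(n-1)!}+e^t\int_{\R^n}\psi(\alpha u^{n'})\dd\ge S_1.
\]
Hence $t=0$, and $u$ attains $S_1$.
\end{proof}

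\end{document}
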